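\documentclass[twocolumn,amsmath,amssymb,prl,10pt,nofootinbib]{revtex4}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Curvature bounce in general relativity: threshold and probability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a closed universe, inflation can begin with a curvature bounce. The range of curvatures for which this happens has been found numerically, and the probability of the bounce has been left open. Both are derived here from an exact reduction of the background equations. For a field initially at rest, the critical curvature is enclosed between explicit bounds. Given that the present Hubble scale left the horizon during inflation, the probability of a bounce is shown to be $[|\Omega_K|/(1+|\Omega_K|)]^{3/2}$ in the slow-roll limit. This value depends neither on the shape of the potential nor on the smooth prior chosen at late times. Explicit upper bounds, valid away from the limit, are given for the massive and Starobinsky potentials.
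\end{abstract}

\maketitle

\section{Introduction}

A closed inflating universe need not have started from a singularity. Toward the past, the curvature term can catch up with the energy of the inflaton and halt the contraction. Building on \cite{Barrau}, Renevey, Barrau, Martineau and Touati \cite{RBMT} studied this scenario by evolving the Universe backward in time. For two potentials, they found numerically a window of curvatures leading to a bounce. They argued that the bounce is likely from this backward viewpoint, and a later study \cite{RBM} presents it as the inevitable outcome of the extrapolation.

This raises two questions. The first is what sets the lower edge of the window. The second is how likely the bounce actually is. It was noticed in \cite{RBMT} that most backward integrations started during inflation end in a singularity. No probability was given there, because the answer was expected to depend on an arbitrary measure (see \cite{SW}).

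Curvature bounces have a long history \cite{Starobinsky,Page84}. The phase portrait of \cite{FLP} indicates that a bouncing past has nonzero probability, and potentials favoring the bounce were proposed in \cite{Matsui}. More recently, a geodesically complete model has been constructed \cite{Easson} and analytical spectra have been obtained \cite{Huang}. The closest quantitative results rely on the canonical measure \cite{GHS,HP}. Page \cite{Page11} showed that nonsingular solutions have finite measure, while those expanding forever from a Big Bang have infinite measure. Gibbons and Turok \cite{GT} found that $N$ e-folds of inflation carry a weight of order $e^{-3N}$, which anticipates the exponent obtained below. To our knowledge, the probability of a bounce given the observed curvature has not been derived.

We show that this conditional probability has a simple value, which is the same for all smooth late-time priors. It is small, so the bounce is not the likely past. We first rewrite the equations with the curvature as a clock. We then locate the critical curvature, compute the probability, and apply both results to the potentials of \cite{RBMT}. We set $G=1$. No numerical integration is used.

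\section{On the curvature as a clock}

We consider a homogeneous and isotropic universe with curvature $K>0$, filled with a scalar field of density $\rho=\dot\phi^2/2+V$:
\begin{equation}
H^2=\frac{8\pi}{3}\rho-\frac{K}{a^2},\qquad \ddot\phi+3H\dot\phi+\frac{dV}{d\phi}=0 .
\end{equation}
The potential is smooth and non-negative. It vanishes at $\phi=0$ and has positive slope for $\phi>0$. We define
\begin{gather}
\psi=\sqrt{4\pi}\,\phi,\qquad x=\dot\phi\sqrt{\frac{3}{2\rho}},\qquad \dot a=\sqrt K\sinh s,\nonumber\\
d\tau=\sqrt{\frac{8\pi\rho}{3}}\,dt,\qquad \sigma=\frac{1}{2V}\frac{dV}{d\psi}.
\end{gather}
Similar variables are common in the study of closed models \cite{CG}. Here $\sigma^2=\epsilon$ is the usual slow-roll parameter of the potential, and $x^2=3(1-V/\rho)=\frac32(1+w)$. The Friedmann equation reads $8\pi\rho a^2/3=K\cosh^2s$, and the evolution equations become
\begin{gather}
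\frac{d\psi}{d\tau}=x,\quad \frac{ds}{d\tau}=1-x^2,\quad \frac{d\ln\rho}{d\tau}=-2x^2\tanh s,\label{eq:sys}\\
\frac{dx}{d\tau}=-(3-x^2)(x\tanh s+\sigma).\label{eq:x}
\end{gather}

The expansion accelerates when $x^2<1$, and $s$ is then a clock. We say that a history \emph{bounces} if its accelerated stage extends back to $s=0$, with $x^2<1$ at that time. This definition involves no assumption about earlier cycles. The mode of the three-sphere with $k^2=(n^2-1)K$ crosses the horizon, $k=aH$, when $\cosh s=n$. We allow any real $n\geq1$. The present Hubble scale corresponds to
\begin{equation}
n^2=1+1/|\Omega_K|,\label{eq:n}
\end{equation}
where $\Omega_K$ is today's curvature parameter.

The key quantities are
\begin{gather}
y=F(x)=\tfrac12x(3-x^2),\nonumber\\
Q=y\cosh^3s=(4\pi/K)^{3/2}a^3\dot\phi\,V .\label{eq:Qdef}
\end{gather}
Wherever $V>0$ and $x^2\neq1$, Eqs.~\eqref{eq:sys} and \eqref{eq:x} give exactly
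\begin{equation}
\frac{dQ}{ds}=-\sigma b\cosh^3s,\qquad \frac{d\psi}{ds}=g,\label{eq:Q}
\end{equation}
with $b=\frac32(3-x^2)\leq\frac92$ and $g=x/(1-x^2)$. As $F$ increases from $-1$ to $1$ on $[-1,1]$, the accelerated stage lasts as long as $|Q|<\cosh^3s$. For a constant potential, $Q$ is conserved. The mode $n$ then crosses the horizon during inflation if $|Q|<n^3$, and the Universe bounces if $|Q|<1$. The ratio of these two intervals is the law that we shall establish.

Two facts about an accelerated stage with $\psi>0$ and $s\geq0$, followed backward in time, will be used repeatedly. First, the field cannot reach $\psi=0$, since $V>2\rho/3$ and $\rho$ grows. Hence $\sigma>0$ and \emph{$Q$ increases toward the past}. The field first rises, while $x<0$, and may then descend, but it never rises again.

Second, during the descent Eq.~\eqref{eq:x} gives $|dx/d\psi|\geq(3-x^2)\tanh s$. Define $r_0$ by $\cosh^3r_0=4$, so that $r_0<1.04$ and $\tanh r_0>0.776$. Integrating over $x$, the total descent in the region $s\geq r_0$ obeys
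\begin{equation}
\text{descent}<\begin{cases}1/2&\text{if }x\leq1,\\ 0.16&\text{if }x\leq0.35.\end{cases}\label{eq:descent}
\end{equation}

\section{Background behavior and critical curvature}

As in \cite{RBMT}, let the field be at rest at $\psi_0>0$ when the scale factor is $a_0$. The curvature is at most $K_{\max}=8\pi V(\psi_0)a_0^2/3$, and
\begin{equation}
K/K_{\max}=1/(1+v^2),\qquad v=\sinh s_0 .
\end{equation}
In this section $\ln V$ is concave for $\psi>0$, that is $\sigma'\leq0$, where a prime denotes $d/d\psi$. We write $\sigma_0=\sigma(\psi_0)$. The following three statements hold.

(a) \emph{The curvatures leading to a bounce form an interval $K_c<K\leq K_{\max}$.}

(b) \emph{There is no bounce if}
\begin{equation}
\tfrac32\sigma_0\left(v^3+3v-\tfrac\pi4\right)\geq1 .\label{eq:nobounce}
\end{equation}

(c) \emph{Let $0<d\leq s_0$, with $L_0=\frac12[1+\ln(s_0/d)]<\psi_0$. Suppose that $|\sigma'|\leq\mu_0e^{\gamma(\psi_0-\psi)}$ on $[\psi_0-L_0,\psi_0]$, with $0\leq\gamma<2$. There is a bounce if}
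\begin{equation}
\tfrac32\sigma_0(v^3+3v)+\frac{6\mu_0s_0}{2-\gamma}<\sech^3d .\label{eq:bounce}
\end{equation}

To prove (a), use $-s$ as time and $(Q,-\psi)$ as variables in Eq.~\eqref{eq:Q}. The derivative of each variable is a nondecreasing function of the other one. By Kamke's comparison theorem \cite{Smith}, such a system preserves the componentwise order of solutions. Suppose that solution 2 bounces and has a larger $s_0$ than solution 1. At the starting time of solution 1, $Q_2\geq Q_1=0$ and $\psi_2\leq\psi_0$. Therefore $0\leq Q_1\leq Q_2<\cosh^3s$ down to $s=0$, and solution 1 also bounces. Bouncing is an open condition, so $K_c$ itself is excluded.

To prove (b), note that a bouncing solution has $0\leq Q\leq Q(0)<1$. Thus $x\leq F(x)\leq\sech^3s$, and $\sigma\geq\sigma_0$. This gives
\begin{equation}
1>Q(0)\geq\tfrac32\sigma_0\int_0^{s_0}(3\cosh^3s-\sech^3s)\,ds .
\end{equation}
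The first integral is $3I(s_0)=v^3+3v$, where $I(s)=\int_0^s\cosh^3u\,du$. The second is less than $\pi/4$.

To prove (c), follow the solution backward as long as $s\geq0$ and $Q\leq\sech^3d$. One has $F(e^{-u})\geq\sech^3u$, because with $z=e^{-2u}$,
\[
(3-z)(1+z)^3-16z=(1-z)^3(3+z)\geq0 .
\]
Hence $x\leq e^{-\max(s,d)}$ and $g\leq1/[2\max(s,d)]$, so that
\begin{equation}
\psi_0-\psi\leq\min\{L_0,\tfrac12\ln(s_0/s)\}.\label{eq:exc}
\end{equation}
Moreover $I\leq\tanh s\cosh^3s$, while $\tanh s\leq(1-x^2)/(1+x^2)$ and $F(x)\cosh^3s\leq1$. It follows that
\[
gI\leq\frac{2}{(1+x^2)(3-x^2)}\leq\frac23 .
\]
We insert $\sigma=\sigma_0+\int_s^{s_0}|\sigma'|g\,du$ in Eq.~\eqref{eq:Q} and exchange the integrations:
\begin{align}
Q(s)&\leq\tfrac92\sigma_0I(s_0)+\tfrac92\int_s^{s_0}|\sigma'|\,gI\,du\nonumber\\
&\leq\tfrac32\sigma_0(v^3+3v)+3\mu_0\int_0^{s_0}(s_0/u)^{\gamma/2}du .
\end{align}
The last line is the left-hand side of Eq.~\eqref{eq:bounce}. So $Q$ never reaches $\sech^3d$, and the solution arrives at $s=0$ with $x<1$.

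The two conditions merge in the slow-roll limit. If (c) applies with $d=\sqrt{\sigma_0}$, fixed $\gamma$ and $\mu_0=O(\sigma_0)$, the threshold satisfies, with $\epsilon=\sigma_0^2$,
\begin{gather}
\sqrt\epsilon\,(v_c^3+3v_c)=\tfrac23+O\!\left(\sqrt\epsilon\,\ln\epsilon^{-1}\right),\label{eq:threshold}\\
K_c/K_{\max}\sim(9\epsilon/4)^{1/3}.\nonumber
\end{gather}

\section{Probability of the bounce}

Setting the field at rest at the onset of inflation is an assumption about the remote past. We now drop it and start from a later state. Fix $n\geq1$, let $s_*=\arcosh n$, and choose an instant $s_1\geq s_*+2$ at which the field has the value $\psi_1$. We assume that, for some $L$ with $1/2\leq L<\psi_1$,
\begin{equation}
\sigma\leq\ell\leq\tfrac19,\qquad |\sigma'|,|\sigma''|\leq\mu\leq\tfrac1{20}\label{eq:hyp}
\end{equation}
on the half-line $J=[\psi_1-L,\infty)$.

The remaining unknown is the velocity, labeled by $\xi=y(s_1)\in(-1,1)$. We give it any probability density $p$ which, on $[-\frac12,\frac12]$, is positive and satisfies
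\begin{equation}
|\ln p(\xi)-\ln p(\tilde\xi)|\leq\kappa|\xi-\tilde\xi| .\label{eq:prior}
\end{equation}
The prior will enter only through
\begin{equation}
\theta=8\kappa\,e^{-2(s_1-s_*)} .
\end{equation}
The canonical measure is the case $\kappa=0$. Indeed $dp_a\wedge da$ vanishes at fixed $\dot a$, and Eq.~\eqref{eq:Qdef} gives $dp_\phi\wedge d\phi\propto dQ\wedge d\psi/V$.

Let $A_n$ be the event that the expansion accelerates throughout $s_*\leq s\leq s_1$. It means that the mode $n$ left the horizon during inflation. The event $A_1$ is the bounce, and we want
\begin{equation}
P_n=\mathrm{Prob}(A_1\,|\,A_n).
\end{equation}
The main results are the following.

\emph{Upper bound. If $\sigma'\leq0$ on $J$ and $n\geq3$, then}
\begin{equation}
P_n\leq\frac{1}{n^3}\,\frac{1+4.2\ell}{1-2.4\ell}\,e^{1.6\ell+4.3\mu+\theta}<\frac{3e^\theta}{n^3}.\label{eq:upper}
\end{equation}

\emph{Limit law. Suppose, with no condition on the sign of $\sigma'$, that}
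\begin{equation}
V(\psi_1-L-u)\leq V(\psi_1-L)\,e^{3u}\quad\text{for }u\geq0 .\label{eq:growth}
\end{equation}
\emph{There are universal constants $C,c>0$ such that, whenever $\ell+e^{-cL}\leq1/80$,}
\begin{equation}
\left|\ln(n^3P_n)\right|\leq C\left[(\ell+\mu)(1+\ln n)+e^{-cL}\right]+\theta .\label{eq:limit}
\end{equation}
\emph{The same estimate holds for the conditional probability that the expansion did not start from $a=0$.}

With Eq.~\eqref{eq:n}, the probability of a bounce in the slow-roll limit is therefore
\begin{equation}
\boxed{\;P=\frac1{n^3}=\left(\frac{|\Omega_K|}{1+|\Omega_K|}\right)^{3/2}.\;}\label{eq:law}
\end{equation}
If $\psi_1$ is also uncertain, $P_n$ is a weighted mean of its values at fixed $\psi_1$. Bounds that hold for each of them then hold for the mean.

The prior drops out because the backward flow stretches a tiny interval of $\xi$ over all the relevant histories. This is the idea of Poincar\'e's method of arbitrary functions \cite{Hopf}, and we control the stretching with cone and distortion estimates of the kind used in hyperbolic dynamics \cite{KH}. We do this first, and then prove the two results in turn.\\

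\emph{Stretching of the late-time data.} Equation~\eqref{eq:Q} can be written
\begin{equation}
\partial_s\psi=g,\qquad \partial_sy=-3y\tanh s-\sigma b .\label{eq:y}
\end{equation}
For $s\geq r_0$, Eq.~\eqref{eq:descent} keeps accelerating solutions in $J$. If $|y|\geq1/2$, then $\partial_s|y|<-1.16+0.5<0$. Going backward, a solution thus leaves the strip $|y|\leq1/2$ transversally, and it cannot return while it accelerates with $s\geq r_0$. Let $D(s)$ be the set of $\xi$ whose solution stays in the strip on $[s,s_1]$, for $s\geq r_0$.

In the strip $|x|<0.3473$. Denoting derivatives with respect to $y$ by a subscript, one has $|g|<0.4$, $b_y=-2g$, and
\begin{gather*}
0<g_y=\frac{2(1+x^2)}{3(1-x^2)^3}<1.1,\\
|g_{yy}|=\frac{16|x|(2+x^2)}{9(1-x^2)^5}<2.5 .
\end{gather*}
The slope $m=\partial_\xi\psi/\partial_\xi y$ vanishes at $s_1$. Linearizing Eq.~\eqref{eq:y} gives
\begin{gather}
\partial_sm=g_y+Rm,\qquad \partial_s\ln\partial_\xi y=-R,\label{eq:riccati}\\
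R=3\tanh s-2\sigma g+\sigma'bm .\nonumber
\end{gather}
For $-0.6\leq m\leq0$, one has $R>2.328-0.089-0.135>2$. Therefore $\partial_sm>0$ at $m=0$ and $\partial_sm<0$ at $m=-0.6$, so $m$ remains in $[-0.6,0]$ toward the past.

The difference $\Delta$ between two solutions in the strip obeys the same linear equations, with mean values as coefficients. Hence $\Delta y$ keeps its sign and, for $s\leq u\leq s_1$,
\begin{equation}
|\Delta\psi|\leq0.6|\Delta y|,\quad |\Delta y(u)|\leq e^{-2(u-s)}|\Delta y(s)| .\label{eq:cone}
\end{equation}
The values of $\xi\in[-\frac12,\frac12]$ that have left through the bottom and through the top of the strip form two disjoint relatively open sets, containing $-\frac12$ and $\frac12$ respectively. Since the order is preserved, they lie on either side of $D(s)$. So $D(s)$ is an interval, which $y(s)$ maps increasingly onto $[-\frac12,\frac12]$. Its length is at most $e^{-2(s_1-s)}$.

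We next show that this map is nearly linear. Let $j=\partial_\xi Q>0$. Since $\partial_s\ln V=2\sigma g$, Eq.~\eqref{eq:riccati} gives the exact relation
\begin{equation}
\partial_s\ln(j/V)=-\sigma'bm ,\label{eq:j}
\end{equation}
and $j/V$ is independent of $\xi$ at $s_1$. Take two solutions in $D(s)$. By Eqs.~\eqref{eq:hyp} and \eqref{eq:cone}, $\int_s^{s_1}|\Delta y|\,du\leq1/2$ and
\[
|\Delta(\sigma g)|\leq0.135|\Delta y|,\qquad |\Delta(\sigma'b)|\leq3.5\mu|\Delta y| .
\]
Subtracting the equations for $m$ gives $\partial_s\Delta m=\alpha\,\Delta m+\beta$, where
\begin{align*}
\alpha&=3\tanh s-2\sigma g+\sigma'b\,(m_1+m_2)>1.9,\\
\beta&=\Delta g_y-2m_2\Delta(\sigma g)+m_2^2\Delta(\sigma'b),
\end{align*}
and the coefficients in $\alpha$ are those of solution 1. Thus $|\beta|\leq2.73|\Delta y|$. As $\Delta m(s_1)=0$, backward integration gives $\int|\Delta m|\,du\leq(2.73/1.9)/2<0.72$. Consequently
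\[
\int_s^{s_1}|\Delta(\sigma'bm)|\,du\leq(4.5\times0.72+0.6\times1.75)\mu<4.3\mu .
\]
Adding $|\Delta\ln V|\leq1.2\ell$, we obtain on $D(s)$
\begin{equation}
|\Delta\ln j|\leq1.2\ell+4.3\mu ,\label{eq:distortion}
\end{equation}
however large $s_1-s$ may be.

Finally, define $r$ by $\cosh^3r=4n^3$, so that $r_0\leq r\leq s_*+r_0<s_1$. On $D(r)$, the quantity $Q(r)$ covers $[-2n^3,2n^3]$. Since $e^{2r_0}<8$, the prior varies on $D(r)$ by a factor of at most $e^\theta$. Note that $D(r_0)\subset D(r)$.\\

\emph{Proof of the upper bound.} A bouncing history has $Q(r_0)\leq Q(0)<1$. While $Q<0$, the field rises toward the past and stays in $J$. Since $Q(0)>-1$, Eq.~\eqref{eq:Q} then gives
\[
Q(r_0)>-1-\tfrac92\ell I(r_0)\geq-1-8.4\ell>-2 .
\]
So $A_1\subset D(r_0)$, and its image under $Q(r_0)$ has length at most $2+8.4\ell$.

Conversely, take $\xi\in D(r)$ with
\[
-n^3<Q(r)<(1-4.8\ell)\,n^3 .
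\]
For $n\geq3$ we have $s_*>r_0$, so the field stays in $J$. Between $r$ and $s_*$, the increase of $Q$ is at most
\[
\tfrac92\ell\int_{s_*}^r\cosh^3s\,ds\leq\frac{9\ell n^3}{2\tanh s_*}<4.8\,\ell n^3 .
\]
Hence $|Q|<n^3$ throughout, and $\xi\in A_n$. These histories cover a length $(2-4.8\ell)n^3$ in $Q(r)$.

It remains to convert to lengths in $\xi$. For $\sigma'\leq0$, Eq.~\eqref{eq:j} shows that $j/V$ does not decrease toward the past. The descent in the strip is less than $0.16$, so $j(r_0)\geq e^{-0.32\ell}j(r)$ on $D(r_0)$. Equation~\eqref{eq:distortion} at $s=r$ and the factor $e^\theta$ then give Eq.~\eqref{eq:upper}.\\

\emph{Proof of the limit law.} The new difficulty is that a solution can linger near $x=1$, $s=0$, while the field descends out of $J$. We first bound this descent.

Consider an arc with $x\geq0$ and $\psi>0$, on which $s=\bar s+u$ increases from $\bar s\geq0$. It may be an accelerated arc read forward in time, or a decelerated arc read backward. Let $\bar y$ be the value of $y$ at $u=0$, and let
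\[
\omega=\max(1-\bar y,\tanh\bar s)\leq1 .
\]
Since $dQ/ds\leq0$,
\begin{equation}
F(x)\leq\bar y\,(\cosh u+\tanh\bar s\,\sinh u)^{-3}.\label{eq:arc}
\end{equation}
For $u\leq2$, this implies $1-F(x)\geq(\omega u+u^2)/10$. On the other hand, $1-F(x)=\frac12(1-x)^2(2+x)\leq2(1-x)^2$ and $|g|\leq1/|1-x|$. The field therefore moves by at most $\sqrt{20}\int_0^2(\omega u+u^2)^{-1/2}du$ on this part of the arc. On an accelerated arc, the part $u\geq2$ adds less than $1/2$, by Eq.~\eqref{eq:descent}. For a universal constant $C_0$, we thus have
\begin{equation}
\text{descent}\leq C_0\ln(2/\omega)\label{eq:log}
\end{equation}
on a whole accelerated arc, and on the part $u\leq2$ of a decelerated one.

Set $c=1/(2C_0)$ and $\delta=40(\ell+e^{-cL})\leq1/2$. The descent \eqref{eq:log} is less than $L/2$ whenever $\omega\geq\delta/2$. Moreover, as long as a solution accelerates with $\psi\in J$ and $s_*\leq s\leq r$,
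\begin{equation}
|Q-Q(r)|\leq\tfrac92\ell\,(4n^3)\,r_0\leq\tfrac12\delta n^3 .\label{eq:drift}
\end{equation}

Suppose first that $\xi\in D(r)$ and $|Q(r)|\leq(1-\delta)n^3$. Then $|y|\leq1-\delta/2$ as long as Eq.~\eqref{eq:drift} applies. So $\omega\geq\delta/2$, the field cannot reach the edge of $J$, and the solution accelerates all the way to $s_*$. It belongs to $A_n$.

Suppose now that $\xi\notin D(r)$, or that $|Q(r)|\geq(1+\delta)n^3$. If the accelerated stage extends below $r$, it satisfies there
\[
\cosh^3s>|Q|\geq(1+\delta/2)\,n^3 .
\]
In either case $s$ stays bounded away from $s_*$, and $\tanh s\geq\delta/2\geq20\ell$. Again $\omega\geq\delta/2$, so the descent is less than $L/2$. Going backward, $s$ decreases at a rate of at least $3/4$ while $|x|\leq1/2$. For $1/2\leq|x|\leq1$, Eq.~\eqref{eq:x} makes $|x|$ increase at a rate bounded away from zero. Hence $|x|$ reaches $1$ at some $\bar s>s_*$, and the history is not in $A_n$.

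Such a history starts from a Big Bang. Further in the past, $|x|$ and $s$ both increase as long as $\psi\in J$, by Eqs.~\eqref{eq:sys} and \eqref{eq:x}. If $x\leq-1$, the field rises and never leaves $J$. If $x\geq1$, Eq.~\eqref{eq:log} shows that $s$ reaches $\bar s+2$ after a further descent of less than $L/2$, hence within $J$. From then on, Eq.~\eqref{eq:arc} gives $x^2>2.9$, and $\tanh s>0.96$.

Should the field then leave $J$, $\ln\rho$ grows by $2x\tanh s>3$ per unit of descent as long as $x^2>2.9$. By Eq.~\eqref{eq:growth}, the ratio $V/\rho=1-x^2/3$ never exceeds its value at the edge of $J$, so this inequality persists. In all cases $\ddot a<0<\dot a$ at every earlier time. Since $d(a^6\rho)/dt=6Ha^6V\geq0$, the density stays bounded, and the solution can be continued, while $a$ is bounded away from zero. By concavity, $a$ vanishes at a finite time in the past.

We have shown that $A_n$ lies between the two subsets of $D(r)$ defined by $|Q(r)|\leq(1\mp\delta)n^3$. For $n=1$, the same two sets enclose both the bounce and the absence of a Big Bang. By Eq.~\eqref{eq:j}, $|\partial_s\ln j|\leq0.8\ell+2.7\mu$, and $r-r_0\leq1+\ln n$. So $j(r_0)$ on $D(r_0)$ and $j(r)$ on $D(r)$ agree up to a factor $\exp O[(\ell+\mu)(1+\ln n)]$, by Eq.~\eqref{eq:distortion}. Comparing the lengths $2(1\mp\delta)$ and $2(1\mp\delta)n^3$, and including the factor $e^\theta$, gives Eq.~\eqref{eq:limit}.\\

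Equations~\eqref{eq:distortion} and \eqref{eq:drift} also determine the state of the field. Given $A_n$, the distribution function of $y(s_*)$ is uniform on $(-1,1)$ up to an error $O(\ell+\mu+e^{-cL}+\theta)$. For $n=1$, this means that the velocity $x$ at the bounce has the limiting density $\frac34(1-x^2)$. This provides weights for the initial conditions explored in \cite{RBM}.

The same law shows what information would make a bounce likely. If one also knew that $|x|<x_*$ at $s_*$, with $n^{-3}<F(x_*)\leq1$, the limiting probability would be $n^{-3}/F(x_*)$. In this limit, inferring a bounce requires knowing that $1+w$ was of order $|\Omega_K|^3$ when the present Hubble scale left the horizon.

\section{Application to different potentials}

For the massive field, $\sigma=1/\psi$. Following \cite{RBMT}, 65 e-folds correspond to $\psi_0^2=131$. At $K/K_{\max}=0.29$, the left-hand side of Eq.~\eqref{eq:nobounce} is $1.014$. At $K/K_{\max}=0.33$, we take $d=0.05$, $\gamma=0$ and $\mu_0=0.0114$, and Eq.~\eqref{eq:bounce} reads $0.979<0.996$. Therefore
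\begin{equation}
0.29\leq K_c/K_{\max}<0.33 .
\end{equation}
The leading term of Eq.~\eqref{eq:threshold} gives $0.315$, and the simulations of \cite{RBMT} give $1.9/6.1\approx0.31$.

For the Starobinsky potential, $V\propto(1-1/E)^2$ with $E=e^{2\psi/\sqrt3}$, and
\begin{gather*}
\sigma=\frac{2}{\sqrt3\,(E-1)},\qquad \sigma'=-\frac{4E}{3(E-1)^2},\\
\sigma''=\frac{8E(E+1)}{3\sqrt3\,(E-1)^3}.
\end{gather*}
About 65 e-folds correspond to $E_0=93$. At $K/K_{\max}=0.074$, the left-hand side of Eq.~\eqref{eq:nobounce} is $1.018$. At $K/K_{\max}=0.094$, we take $d=0.1$, $\gamma=2/\sqrt3$ and $\mu_0=0.018$, and Eq.~\eqref{eq:bounce} reads $0.975<0.985$. Therefore
\begin{equation}
0.074\leq K_c/K_{\max}<0.094 ,
\end{equation}
to be compared with $1.1/13\approx0.085$ in \cite{RBMT}.

For the probability, we set the prior about 50 e-folds before the end of inflation and take $L=1/2$. For the massive field, $\psi_1=10$ allows $\ell=0.106$ and $\mu=0.012$. For the Starobinsky potential, $E_1=72$ allows $\ell=0.03$ and $\mu=0.043$. Equation~\eqref{eq:upper} becomes
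\begin{equation}
P_n<\frac{e^\theta}{n^3}\times\begin{cases}2.5&\text{(massive)},\\ 1.6&\text{(Starobinsky)}.\end{cases}
\end{equation}
In the scenario of \cite{RBMT} one has $s_1-s_*\approx13$, hence $\theta\approx4\times10^{-11}\kappa$. Only a prior with structure on an extremely fine scale could affect the result.

With $\Omega_K=-0.044$ \cite{DiValentino}, the value used in \cite{RBMT}, Eq.~\eqref{eq:law} gives $0.87\%$. For negligible $\theta$, the proven upper bounds are $2.2\%$ for the massive field and $1.4\%$ for the Starobinsky potential. For $|\Omega_K|=0.003$, close to the largest value allowed once baryon acoustic oscillations are included \cite{Planck}, Eq.~\eqref{eq:law} gives $1.6\times10^{-4}$. Even if all propagating modes of the sphere, down to $n=3$, were known to have left the horizon during inflation, the limiting probability would be only $1/27$.

Both potentials satisfy Eq.~\eqref{eq:growth} when $\psi_1-L\geq1$. With $L=\psi_1/2$, the bracket in Eq.~\eqref{eq:limit} tends to zero as $\psi_1\to\infty$ at fixed $n$, so they share the same limit law. A flatter potential widens the window of curvatures, according to Eq.~\eqref{eq:threshold}, but it leaves the limiting probability unchanged.

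\section{Conclusion}

We have shown that, for a log-concave potential and a field initially at rest, the bouncing curvatures form a single interval. Its lower edge is fixed at leading order by the slow-roll parameter, and explicit bounds enclose the two values previously found by simulation. We have also obtained the probability of the bounce for an observer who reasons backward in time. Given that the mode $n$ left the horizon during inflation, it tends to $1/n^3$ for every smooth late-time prior, and the other histories start from a Big Bang, up to a vanishing fraction. Positive curvature and inflation thus allow a bounce, but they do not make it probable.

The scope of these results should be kept in mind. The dynamics is classical, homogeneous and isotropic. The constants of Eq.~\eqref{eq:limit} have not been evaluated, so for 65 e-folds the proven statement on the probability is the upper bound, and Eq.~\eqref{eq:law} is the leading-order value. A theory of initial conditions that selects the bounce would induce a very sharply peaked distribution at late times, and is not excluded by our argument.

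Shear and additional fields should be considered next. It would also be useful to combine the uniform law for $y(s_*)$ with the likelihood of the low multipoles of the microwave background, as these may constrain the velocity of the field at horizon crossing.

\begin{thebibliography}{99}
\bibitem{Barrau} A. Barrau, Eur. Phys. J. C {\bf 80}, 579 (2020).
\bibitem{RBMT} C. Renevey, A. Barrau, K. Martineau and S. Touati, arXiv:2010.13542.
\bibitem{RBM} C. Renevey, A. Barrau and K. Martineau, arXiv:2206.09632.
\bibitem{SW} J. S. Schiffrin and R. M. Wald, Phys. Rev. D {\bf 86}, 023521 (2012).
\bibitem{Starobinsky} A. A. Starobinsky, Sov. Astron. Lett. {\bf 4}, 82 (1978).
\bibitem{Page84} D. N. Page, Class. Quantum Grav. {\bf 1}, 417 (1984).
\bibitem{FLP} F. T. Falciano, M. Lilley and P. Peter, arXiv:0802.1196.
\bibitem{Matsui} H. Matsui, F. Takahashi and T. Terada, arXiv:1904.12312.
\bibitem{Easson} D. A. Easson, arXiv:2604.27103.
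\bibitem{Huang} Q. Huang, arXiv:2605.04755.
\bibitem{GHS} G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B {\bf 281}, 736 (1987).
\bibitem{HP} S. W. Hawking and D. N. Page, Nucl. Phys. B {\bf 298}, 789 (1988).
\bibitem{Page11} D. N. Page, arXiv:1103.3699.
\bibitem{GT} G. W. Gibbons and N. Turok, Phys. Rev. D {\bf 77}, 063516 (2008).
\bibitem{CG} A. Coley and M. Goliath, arXiv:gr-qc/0004060.
\bibitem{Smith} H. L. Smith, {\it Monotone Dynamical Systems} (American Mathematical Society, 1995), Chap.~3.
\bibitem{Hopf} E. Hopf, J. Math. and Phys. {\bf 13}, 51 (1934).
\bibitem{KH} A. Katok and B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995).
\bibitem{DiValentino} E. Di Valentino, A. Melchiorri and J. Silk, Nature Astron. {\bf 4}, 196 (2020).
\bibitem{Planck} N. Aghanim {\it et al.} (Planck Collaboration), Astron. Astrophys. {\bf 641}, A6 (2020).
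\end{thebibliography}

\end{document}
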